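\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Scale-Free Localization that Survives Strong Disorder\\ in Non-Hermitian Electrical Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single impurity in a nonreciprocal ring can localize the eigenstates on a length proportional to the ring size $N$. With random on-site potentials, this scale-free localization has been seen in finite simulations and circuits. Here, we determine when it persists at fixed disorder as $N\to\infty$. For a directed ring of independent random cells, we derive the exact fraction of scale-free modes. It vanishes unless all cells are all-pass filters on a common curve of complex energies. We design a three-node cell, with fixed hoppings and only on-site disorder, that meets this condition. All its modes are scale-free when the disorder is smaller than the hopping, and at least a third are at any disorder strength. We also count the modes that survive when the condition fails, and extend the design to every dimension. The results are analytical and are proved in the appendices.
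\end{abstract}

\maketitle

\section{Introduction}

Nonreciprocal hopping makes a lattice highly sensitive to its boundaries. The best-known consequence is the non-Hermitian skin effect, in which the bulk modes of an open chain gather at one end within a size-independent length \cite{Yao}. Closing the chain with an impurity bond gives a different behavior, called scale-free localization (SFL): the localization length is proportional to the size, and the impurity selects the direction \cite{Li}. Local non-Hermitian defects also produce SFL in Hermitian lattices \cite{Guo,BLi,Xie}.

The effect of disorder on SFL is less well understood. Molignini \textit{et al.} found SFL numerically in the Hatano-Nelson (HN) chain \cite{HN} with a random potential \cite{Molignini}, and Wang \textit{et al.} observed it in an electrical circuit \cite{Wang}. Both studies concern finite rings, and the disorder needed to destroy SFL is known to depend on the size \cite{Yilmaz}. In a long random ring, the logarithm of a typical eigenstate performs a random walk \cite{Silvestrov}, whose excursions of order $\sqrt N$ overwhelm the effect of the impurity. Binary disorder leaves extended states at two special energies \cite{Ghosh}, and disorder tailored for delocalization is studied in Ref.~\cite{Kim}. SFL does persist in a quasiperiodic potential \cite{Zhang}, which is deterministic. To our knowledge, it has not been established for a finite fraction of the modes at fixed, uncorrelated on-site disorder as $N\to\infty$.

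Electrical circuits suit this question, because negative impedance converters with current inversion (INICs) provide directed links between arbitrary nodes \cite{Lee,Hofmann,Helbig}. In this work, we consider directed rings whose random unit cells may contain several nodes. We obtain the limiting fraction of scale-free modes in closed form and classify the cells for which it can be positive. The ring of Ref.~\cite{Wang} is not among them, but a ring with three nodes per cell and the same kind of disorder is. We then treat higher dimensions, a problem raised in Ref.~\cite{Wang}. No experiment or simulation is reported.

\section{Model and circuit realization}

We consider a ring of $N$ cells with $m$ nodes each. Cell $n$ has an internal $m\times m$ hopping matrix $A_n$, an input column $b_n$ and an output row $c_n$. The eigenvalue equation $\mathcal H\psi=E\psi$ reads
\begin{align}\label{model}
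E\psi_n=A_n\psi_n+b_nx_{n-1},\qquad x_n=c_n\psi_n ,
\end{align}
for $n=1,\dots,N$, with $x_0=\mu x_N$. The factor $\mu$, with $|\mu|\ne0,1$, is the single impurity. The experiment of Ref.~\cite{Wang}, with bulk hopping $2t$ and impurity hopping $2v$, is the case $m=1$, $A_n=V_n$, $b_n=2t$, $c_n=1$ and $\mu=v/t$. Any real $\mathcal H$ of this form can be encoded in a circuit Laplacian (see Appendix~\ref{AppA}).

The cells $a=(A,b,c)$ are independent and identically distributed (i.i.d.). Their law has a compact support $\mathcal S$, and $\av{\cdot}$ denotes the average over it. Each cell has the transfer function
\begin{align}
T_a(E)=c(E-A)^{-1}b=\frac{p_a(E)}{q_a(E)},
\end{align}
where $q_a=\det(E-A)$. We assume that $p_a$ and $q_a$ have no common root for $a\in\mathcal S$. This means that no internal mode is decoupled from the input or the output. Away from the poles, the eigenvalues and eigenstates obey
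\begin{align}\label{secular}
\mu\prod_{n=1}^NT_n(E)=1,\qquad x_n=T_n(E)\,x_{n-1}.
\end{align}
An eigenstate whose energy is a pole of some cell vanishes on the link entering that cell. We call it \emph{interrupted}. The link amplitudes represent the whole state, since $\|\psi_n\|^2$ and $|x_{n-1}|^2+|x_n|^2$ agree up to constant factors.

In the clean ring, $|x_n|=|x_0||\mu|^{-n/N}$, so the localization length is $\xi=N/|\ln|\mu||$. For $|\mu|>1$ the modes accumulate against the hopping direction. We measure the departure from this profile by
\begin{align}\label{Delta}
\Delta=\max_{0\le n\le N}\left|\ln\left|\frac{x_n}{x_0}\right|+\frac nN\ln|\mu|\right| ,
\end{align}
with $\Delta=\infty$ for interrupted modes. Let $\mathcal N_K$ be the number of modes with $\Delta\le K$, counted with algebraic multiplicity. A less demanding diagnostic is the participation number
\begin{align}
P=\frac{\big(\sum_{n=1}^N|x_n|^2\big)^2}{\sum_{n=1}^N|x_n|^4}.
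\end{align}
The bound $\Delta\le K$ implies $P\ge Ne^{-4K-2|\ln|\mu||}$.

Below, ``with high probability'' means with probability tending to one as $N\to\infty$. We write $X_N=O_P(r_N)$ if $X_N/r_N$ is bounded in probability.

\section{Scale-free localization in long disordered rings}

The decisive object is the set of energies at which every possible cell transmits with unit modulus,
\begin{align}
Z=\{E\in\mathbb C:\ |T_a(E)|=1\ \text{for all } a\in\mathcal S\}.
\end{align}
It consists of finitely many isolated points and a possibly empty curve $\Gamma$, which is a finite union of analytic arcs. Near $Z$, we define the mean delay $\tau(E)=-\av{T_a'(E)/T_a(E)}$, and we set
\begin{align}\label{nu}
\nu=\frac1{2\pi m}\int_\Gamma|\tau(E)|\,|dE| .
\end{align}

\begin{theorem}\label{T1}
For all $K,\epsilon>0$, the following hold in probability as $N\to\infty$.

(i) The fraction $\mathcal N_K/(mN)$ tends to $\nu$.

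(ii) The number of uninterrupted modes with $\Delta>K$ and $P\ge\epsilon N$ is $o(N)$.
\end{theorem}

Since $K$ may be arbitrarily small, a fraction $\nu$ of the modes has exactly the clean localization length in the limit. By (ii), almost all other uninterrupted modes occupy a vanishing part of the ring.

The mechanism is as follows. The impurity moves an eigenvalue off $\Gamma$ by a distance of order $1/N$. Each cell then changes $\ln|x_n|$ by a random amount of order $1/N$, and the accumulated fluctuation is only of order $N^{-1/2}$. Away from $Z$, the steps are of order one and the fluctuation grows with $N$. The proofs of this and the following theorems are given in Appendix~\ref{AppB}.

The ensembles that have such a curve can be classified.

\begin{theorem}\label{T2}
The curve $\Gamma$ is nonempty if and only if there are a rational function $W$, common to all cells, and rational functions $B_a$ such that, for all $a\in\mathcal S$,
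\begin{align}\label{allpass}
T_a(E)=B_a(W(E)),\qquad |B_a(w)|=1\ \text{for } |w|=1 .
\end{align}
Thus Eq.~\eqref{allpass} is necessary for $\nu>0$. If $\mathcal S$ is finite, it is also sufficient.
\end{theorem}

In circuit language, all cells must be all-pass filters in the same variable $W$. For two rational functions, the algebraic part of this statement is due to Pakovich and Shparlinski \cite{PS}. We include a proof for arbitrary families.

For one node per cell, $|T_a|=1$ is a circle centered at the on-site energy. Two distinct circles share at most two points, so $\nu=0$ unless the on-site energy and the modulus of the hopping are both nonrandom. For the uniform disorder of Refs.~\cite{Molignini,Wang}, $Z$ is empty, because three equal circles with distinct collinear centers have no common point. This agrees with the random-walk picture of Ref.~\cite{Silvestrov}.

Larger cells remove the obstruction. In units of the hopping, we take
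\begin{align}\label{cell}
A_n=\begin{pmatrix}V_n&0&0\\1&0&0\\0&1&0\end{pmatrix},\quad
b=\begin{pmatrix}1\\0\\1\end{pmatrix},\quad
c=(-1,0,1).
\end{align}
All hoppings are fixed. The only random element is the real on-site energy $V_n\in[-V,V]$ of the first node, which is set by a grounded capacitor. The three paths through the cell add up to
\begin{align}\label{Tcell}
T_n=\frac1E+\frac{E^{-2}-1}{E-V_n}=\frac{1-V_nE}{E^2(E-V_n)} .
\end{align}
This has unit modulus on $|E|=1$ for every real $V_n$. On that circle, with $E=e^{i\theta}$, the mean delay is $\tau=\bar\tau(\theta)/E$, where
\begin{align}\label{taubar}
\bar\tau(\theta)=2+\left\langle\frac{1-V_n^2}{|e^{i\theta}-V_n|^2}\right\rangle .
\end{align}
The last fraction is a Poisson kernel, whose angular average is the sign of $1-V_n^2$. For $V<1$, Eq.~\eqref{nu} therefore gives $\nu=1$. In fact, every mode is scale-free in this case (see Theorem~\ref{T4}). For an arbitrarily large $V$, the angular average of $\bar\tau$ is still at least $1$. As shown in Appendix~\ref{AppB}, it follows that
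\begin{align}\label{third}
\mathcal N_K/(3N)\ge1/3-o(1)
\end{align}
with high probability, \emph{whatever the disorder strength}.

The disorder in Eq.~\eqref{cell} cannot be gauged away, since $\mathrm{tr}\,\mathcal H=\sum_nV_n$ varies between samples. It randomizes the phases of the eigenstates but leaves their envelope intact. Delocalization protected in a related way is known for unitary chains with a nonzero index \cite{Asch}.

One-way coupling is not essential to the construction. The inverse of $\mathcal H$ also has finite range (see Appendix~\ref{AppA}). Hence $t_+\mathcal H+t_-\mathcal H^{-1}$ is a disordered chain with hopping in both directions and the same scale-free eigenstates.

The fixed hoppings do have to be accurate. Suppose that the matrix elements of the cells carry i.i.d.\ errors bounded by a small $\eta$. The modes along any compact arc of the designed curve on which $\tau\neq0$ then satisfy
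\begin{align}\label{tol}
\Delta=O_P(\eta\sqrt N+N^{-1/2}).
\end{align}
The usable size $N\ll\eta^{-2}$ is thus set by the component tolerance. In the circuit of Ref.~\cite{Wang}, the disorder itself plays the role of the error, with $\eta\sim V/2t$. This accounts for SFL in short, weakly disordered rings.

Finally, we count the modes that survive when $\Gamma$ is empty. Let $E_0$ be an isolated point of $Z$ with $\tau(E_0)\ne0$. Write $T_a=T_a(E_0)e^{i\varphi_a}$ with $\varphi_a(E_0)=0$, and use $z=\av{\varphi_a}$ as a local coordinate, so that
\begin{align}
\varphi_a=\sum_{k\ge1}f_k(a)z^k .
\end{align}
Let $\kappa$ be the smallest $k$ for which $\im f_k$ is not identically zero on $\mathcal S$. It exists because $E_0$ is isolated. Put $\sigma^2=\av{(\im f_\kappa)^2}$.

\begin{theorem}\label{T3}
Let $Z$ be finite, with $\tau\ne0$ on $Z$. Let $\mathcal N_K(E_0)$ count the modes with $\Delta\le K$ whose nearest point in $Z$ is $E_0$. Then, in distribution,
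\begin{align}\label{count}
\frac{\mathcal N_K(E_0)}{N^{1-1/(2\kappa)}}\longrightarrow\frac1\pi\left(\frac K{\sigma\beta}\right)^{1/\kappa},
\end{align}
where $\beta$ is the maximum modulus of a standard Brownian bridge on $[0,1]$.
\end{theorem}

Two examples can be built with one node per cell. First, take hopping $h$ and equally likely potentials $\pm V$, with $0<V<h$. Then $E_0=\pm i\sqrt{h^2-V^2}$ and $f_1=1+V_n/E_0$, so $\kappa=1$ and $\sigma=V/\sqrt{h^2-V^2}$. The two special energies of Ref.~\cite{Ghosh} are thus surrounded by $\sim\sqrt N$ scale-free modes, a count reminiscent of the random dimer model \cite{Dunlap}.

Second, let the coupling capacitors be random and the grounding uniform. Then $T_n=1/(1-r_nE)$, where $r_n>0$ is the inverse coupling, and $Z=\{0\}$. Expanding gives the real coefficient $f_1=r_n/\av r$, together with
\begin{align}
\im f_2=\frac{r_n\,(r_n\av r-\av{r^2})}{2\av r^3}.
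\end{align}
Hence $\kappa=2$, and $\sim N^{3/4}$ modes survive.

\section{Higher-dimensional circuits}

We now stack $N$ layers, each containing $M$ independent copies of the cell in Eq.~\eqref{cell}, with $V<1$. The outputs of layer $n$ form a vector $\mathbf x_n\in\mathbb C^M$, and its inputs are $S_n\mathbf x_{n-1}$. The $S_n$ are arbitrary fixed unitary matrices. For example, take $M=L^{d-1}$ and let the $S_n$ rotate neighboring pairs of links, along each transverse direction in turn. This gives a connected $d$-dimensional lattice with short-range hopping.

The impurity is $\mathbf x_0=D\mathbf x_N$. The diagonal matrix $D$ multiplies $R\ge1$ of the $M$ links by $\mu$ and leaves the others unchanged. Equation~\eqref{taubar} gives $2\le\bar\tau\le\tau_+$, with $\tau_+=2+(1+V)/(1-V)$.

\begin{theorem}\label{T4}
Put $\delta=\sqrt{\ln(NM)/N}$. There is a constant $C$, depending only on $V$ and $\mu$, such that the following holds for $N\ge C$ and $\delta\le1/C$. With probability at least $1-1/N$, every eigenstate, with energy $E=|E|e^{i\theta}$, satisfies
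\begin{align}\label{profile}
\left|\ln\frac{\|\mathbf x_n\|}{\|\mathbf x_0\|}+n\,\bar\tau(\theta)\ln|E|\right|\le C\delta
\end{align}
for all $n$. Moreover, in every sample, the $3NM$ eigenvalues obey
\begin{align}\label{sumrule}
\big|\ln|E_k|\big|\le\frac{|\ln|\mu||}{2N},\qquad \sum_k\big|\ln|E_k|\big|=R\,|\ln|\mu|| .
\end{align}
\end{theorem}

Every mode therefore has an exponential layer profile, with $1/\xi=\bar\tau(\theta)\,|\ln|E||$ and $\xi\ge2N/(\tau_+|\ln|\mu||)$.

For a full impurity plane, $R=M$, we have $\|\mathbf x_0\|=|\mu|\|\mathbf x_N\|$. Comparing Eq.~\eqref{profile} at $n$ and at $N$ then gives
\begin{align}
\left|\ln\frac{\|\mathbf x_n\|}{\|\mathbf x_0\|}+\frac nN\ln|\mu|\right|\le2C\delta .
\end{align}
Thus \emph{all} modes are scale-free, with the clean length $N/|\ln|\mu||$, in every dimension. This includes the ring $M=1$ and hypercubic samples with $L=N$.

The sum rule shows how large the impurity must be. A mode with $\xi\le\lambda N$ contributes at least $1/(\lambda N\tau_+)$ to the sum, so the fraction of such modes is at most
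\begin{align}
\frac{\lambda\tau_+|\ln|\mu||}{3}\,\frac RM .
\end{align}
Conversely, the numbers $2N|\ln|E_k||/|\ln|\mu||$ lie in $[0,1]$ and have mean $2R/(3M)$. A fraction of at least $R/(3M)$ of them therefore reaches half this mean, and these modes have $\xi\le3MN/(R|\ln|\mu||)$.

A finite fraction of the modes thus has $\xi$ of order $N$ exactly when the impurity covers a finite fraction of the cross section. A point impurity suffices in one dimension, but not in these lattices for $d\ge2$ and $L\to\infty$.

\section{Conclusion}

In summary, we have determined when impurity-induced SFL survives i.i.d.\ disorder in an infinitely long directed ring. The surviving fraction is the integral of the mean delay over the common all-pass curve of the cells. A three-node cell with purely on-site disorder keeps every mode scale-free for disorder below the hopping, in any dimension. In the ring, it keeps at least a third of them at any disorder strength. The design uses random grounded capacitors, as in Ref.~\cite{Wang}, and its size is limited by the tolerance of the fixed links. A classification for general bidirectional cells, and the transverse structure of the modes in higher dimensions, remain open.

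\appendix

\section{Circuit Laplacian and transfer function}\label{AppA}

Let $U_j$ be the voltage of node $j$. A capacitor $C$ in parallel with an INIC of strength $\pm C$ draws the current $2i\omega C(U_k-U_j)$ from node $k$ and none from node $j$ \cite{Hofmann,Wang}. It realizes a directed hopping $-2C$. At a fixed working frequency, an inductor $L_1$ acts as a capacitance $-1/(\omega^2L_1)$, which supplies hoppings of the opposite sign.

Fixed grounded elements compensate the diagonal terms created by these links, and random grounded capacitors supply $V_n$. The Laplacian is then $J=i\omega[\mathcal H-\varepsilon(\omega)]$ with a scalar $\varepsilon(\omega)$, and it has the eigenstates of $\mathcal H$. For Eq.~\eqref{cell}, the impurity rescales the four elements of the block $bc$ that joins cell $N$ to cell $1$.

To obtain Eq.~\eqref{secular}, factor the blocks $E-A_n$ out of $E-\mathcal H$ and use $\det(1-XY)=\det(1-YX)$. What remains is a cyclic $N\times N$ determinant, and
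\begin{align}\label{det}
\det(E-\mathcal H)=\prod_nq_n-\mu\prod_np_n .
\end{align}
Multiplying Eq.~\eqref{model} by $c_n\,\mathrm{adj}(E-A_n)$ gives, at every $E$,
\begin{align}\label{qp}
q_n(E)\,x_n=p_n(E)\,x_{n-1}.
\end{align}
At a pole of cell $n$, this forces $x_{n-1}=0$. At any other eigenvalue, Eq.~\eqref{det} shows that no $T_n$ vanishes. The eigenstate is then unique, and all $x_n\neq0$.

Since $p_a$ and $q_a$ are coprime, $b\ne0$ and the map $\psi\mapsto((E-A)\psi,c\psi)$ is injective for every $E$ \cite{Kailath}. By compactness, $\|b\|$ and this map are bounded above and below, uniformly over $\mathcal S$ and bounded $E$. This shows that $\|\psi_n\|^2$ is comparable to $|x_{n-1}|^2+|x_n|^2$.

For Eq.~\eqref{cell}, the equation $\mathcal H\psi=y$ is solved by
\begin{align}
\psi_{n,1}&=y_{n,2}, & x_{n-1}&=y_{n,1}-V_ny_{n,2},\nonumber\\
\psi_{n,2}&=y_{n,3}-x_{n-1}, & \psi_{n,3}&=x_n+\psi_{n,1},
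\end{align}
with $x_N=x_0/\mu$. Hence $\mathcal H^{-1}$ couples only neighboring cells.

\section{Details of the proofs}\label{AppB}

The letter $C$ denotes constants that do not depend on $N$ or on the sample. By coprimality, $|T_a(E)|$ is jointly continuous in $(a,E)$, with values in $[0,\infty]$. Hence $Z$ is compact, and all $T_a$ are uniformly bounded above and below in a neighborhood of $Z$.

We repeatedly use one estimate. Let $g_a(z)$ be analytic and bounded by $C_0$ in a fixed neighborhood of a compact set. Doob's inequality gives, at each point,
\begin{align}
\Big\langle\max_{n\le N}\Big|\sum_{j\le n}(g_j-\av g)\Big|^2\Big\rangle\le4NC_0^2 .
\end{align}
Cauchy's formula on a surrounding contour then gives, on the compact set,
\begin{align}\label{LLN}
\sup_z\max_{n\le N}\Big|\sum_{j\le n}g_j(z)-n\av{g(z)}\Big|=O_P(C_0\sqrt N).
\end{align}

\subsection{Modes near $Z$}

\textit{Discs---} Let $E_0\in Z$, and let $r$ be smaller than a fixed constant. Put $\tau_N=-N^{-1}\sum_nT_n'/T_n$, and let $s_N$ be the maximum of $|\tau_N|$ on $|E-E_0|\le2r$. The function $F=1-\mu\prod_nT_n$ satisfies $|F(E_0)|\ge|1-|\mu||$, and $|F|\le1+|\mu|e^{2Nrs_N}$ on that disc. By Jensen's formula,
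\begin{align}\label{disc}
\#\{E_k:|E_k-E_0|\le r\}\le C(1+Nrs_N).
\end{align}
The right side is always at most $C(1+Nr)$. If $\tau$ vanishes identically near the larger disc, it is $O_P(\sqrt N)$ by Eq.~\eqref{LLN}.

\textit{Arcs---} Let $I$ be a compact analytic arc on which $|T_a|=1$ for all $a$ and $\tau\ne0$. We use only this and the uniform upper and lower bounds on $|T_a|$ near $I$. The counting below is similar in spirit to that of Ref.~\cite{GK}.

Choose a conformal coordinate $z=s+iy$ that is real on $I$. Write $T_a=e^{i\varphi_a(z)}$, so that $\varphi_a$ is real for real $z$. Put $\Phi_n=\sum_{j\le n}\varphi_j$ and $\Omega=\av{\varphi_a'}$. Then $|\Omega||dz|=|\tau||dE|$, and Eq.~\eqref{secular} becomes
\begin{align}\label{quant}
\im\Phi_N=\ln|\mu|,\qquad \re\Phi_N\in-\arg\mu+2\pi\mathbb Z,
\end{align}
with $\ln|x_n/x_0|=-\im\Phi_n$.

Orient $s$ so that $\Omega>0$ on $I$, and take a rectangle around $I$ so thin that $\re\Omega\ge2\Omega_0>0$ in it. By Eq.~\eqref{LLN}, $\Phi_n'=n\Omega+O_P(\sqrt N)$ uniformly. Thus $\re\Phi_N'\ge N\Omega_0$ with high probability. Since
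\begin{align}
\im\Phi_n(s+iy)=\int_0^y\re\Phi_n'(s+iy')\,dy',
\end{align}
the first condition in Eq.~\eqref{quant} has exactly one solution $y(s)$ for each $s$, and $|y(s)|\le C/N$. Along this curve,
\begin{align}\label{density}
\frac{d}{ds}\re\Phi_N=\frac{|\Phi_N'|^2}{\re\Phi_N'}=N\Omega(s)+O_P(\sqrt N).
\end{align}
The rectangle therefore contains
\begin{align}\label{arccount}
\frac N{2\pi}\int_I|\tau||dE|+O_P(\sqrt N)
\end{align}
eigenvalues, all of them simple. For each of these,
\begin{align}\label{arcDelta}
\Delta=\max_n\left|\int_0^y\re\Big(\Phi_n'-\frac nN\Phi_N'\Big)dy'\right|=O_P(N^{-1/2}),
\end{align}
uniformly over the rectangle.

\textit{Strong disorder---} The zeros and poles of Eq.~\eqref{Tcell} are real. Equations~\eqref{arccount} and \eqref{arcDelta} therefore apply for every $V$, even if $V_n=\pm1$ is allowed, on compact arcs of the unit circle that avoid $\pm1$ and the zeros of $\bar\tau$. Such arcs exhaust $\int|\bar\tau|d\theta\ge\int\bar\tau\,d\theta\ge2\pi$. This proves Eq.~\eqref{third}.

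\textit{Tolerances---} Errors of size $\eta$ add to $\varphi_a$ an analytic term of size $O(\eta)$. For small $\eta$, we still have $\re\Phi_N'\ge N\Omega_0$ with high probability. Now $\im\Phi_N(s)=O(\eta N)$, so $|y(s)|\le C(\eta+1/N)$. By Eq.~\eqref{LLN}, $\im[\Phi_n(s)-(n/N)\Phi_N(s)]=O_P(\eta\sqrt N)$. Adding this term to the integral in Eq.~\eqref{arcDelta} gives Eq.~\eqref{tol}.

\subsection{Modes away from $Z$}\label{away}

Fix $\epsilon>0$ and an open neighborhood of $Z$. We show that, with high probability, every uninterrupted mode with energy outside it has $P<\epsilon N$. Since $\|\mathcal H\|$ is bounded, these energies lie in a fixed compact set $\mathcal K$ disjoint from $Z$.

\textit{Spreading of the walk---} Put $u_a(E)=\ln|T_a(E)|$ and $K_1=\frac12\ln(16/\epsilon)$. Let $\mathcal E_j(E)$ be the event that $u_1,\dots,u_j$ are finite and $|u_1+\dots+u_j|\le K_1$. We claim that
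\begin{align}\label{pij}
\pi_j=\sup_{E\in\mathcal K}\Prob\,\mathcal E_j(E)\to0\qquad(j\to\infty).
\end{align}
By compactness, it suffices to prove this near each $E_*\in\mathcal K$. There are two cases.

Suppose first that $u_a(E_*)$ has the same value for all $a\in\mathcal S$. This value is nonzero, because $E_*\notin Z$. Near $E_*$, all $u_a$ then have one sign and are bounded away from zero. The event is empty for large $j$.

Otherwise, there are $\alpha_1<\alpha_2$ and $\rho>0$ such that $\Prob(u\le\alpha_1)\ge\rho$ and $\Prob(u\ge\alpha_2)\ge\rho$ for all $E$ near $E_*$. Replace any values $-\infty$ and $+\infty$ by $\alpha_1$ and $\alpha_2$, respectively, which can only enlarge the event. We use the Kolmogorov-Rogozin inequality \cite{Rogozin}. For i.i.d.\ real variables with these two bounds, it states that a sum of $j$ terms lies in a given interval of length $2K_1$ with probability at most $C/\sqrt j$. Here $C$ depends only on $K_1$, $\alpha_2-\alpha_1$ and $\rho$. This proves Eq.~\eqref{pij}.

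\textit{Uniformity in energy---} The eigenvalues depend on the sample, so we need a bound valid for all $E$ at once. With $Q=\prod_{i\le j}|q_i(E)|^2$, the event $\mathcal E_j(E)$ reads
\begin{align}
Q>0,\qquad e^{-2K_1}Q\le\prod_{i\le j}|p_i(E)|^2\le e^{2K_1}Q .
\end{align}
These are three polynomial inequalities of bounded degree in the real and imaginary parts of the cell entries. The energy enters only through their coefficients. Such sets form a class of finite Vapnik-Chervonenkis dimension, so their empirical frequencies converge to their probabilities uniformly in $E$ \cite{VC,Dudley}.

Split the windows of $j$ consecutive cells into $j$ families of disjoint windows, and apply this result to each family. With high probability, for all $E\in\mathcal K$, at most $(\pi_j+o(1))N$ windows satisfy $\mathcal E_j(E)$.

\textit{Participation number---} Suppose that an uninterrupted mode has $E\in\mathcal K$ and $P\ge\epsilon N$. Normalize it by $\sum_n|x_n|^2=N$, so that $\sum_n|x_n|^4\le N/\epsilon$. The links with $|x_n|^2<1/4$ carry weight at most $N/4$, and so do those with $|x_n|^2>4/\epsilon$. The remaining links, which we call good, therefore number at least $\epsilon N/8$. Any two good links satisfy $|\ln|x_n/x_{n'}||\le K_1$.

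Cut the chain into blocks of $\ell$ links. By the Cauchy-Schwarz inequality, at least $(\epsilon^2\ell/64-o(1))N$ ordered pairs of good links lie in a common block. By the window bound, there are at most $(1+2\sum_{j<\ell}\pi_j+o(1))N$ such pairs. For a sufficiently large fixed $\ell$, these two bounds contradict Eq.~\eqref{pij}.

\subsection{Proof of Theorem~\ref{T1}}

Fix a cell $a_0$. Remove from the curve $|T_{a_0}|=1$ the critical points of $T_{a_0}$ and the points where $T_{a_0}=1$. This leaves finitely many analytic arcs of finite length, each with the coordinate $z=-i\ln T_{a_0}$.

The set $Z$ is real algebraic, so it meets each arc in finitely many points and intervals. If it contains an interval, then every $|p_a|^2-|q_a|^2$ vanishes on the whole arc, by analyticity. This establishes the structure of $Z$ stated in the main text. On each arc of $\Gamma$, the function $\tau$ either vanishes identically or has finitely many zeros, since it is analytic near the compact set $Z$.

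Surround these zeros, the ends of the arcs and the isolated points of $Z$ by discs of radius $r$. By Eq.~\eqref{disc}, the discs contain at most $C(1+Nr)$ eigenvalues. Arcs with $\tau\equiv0$ can be covered by finitely many discs containing $O_P(\sqrt N)$ eigenvalues. Cover the rest of $\Gamma$ by disjoint thin rectangles whose ends lie inside the discs of radius $r$.

The discs and rectangles together cover a neighborhood of $Z$. By Appendix~\ref{away}, with high probability they contain every uninterrupted mode with $P\ge\epsilon N$. For small $\epsilon$, this includes every mode with $\Delta\le K$. In the rectangles, all modes have $\Delta\le K$ by Eq.~\eqref{arcDelta}, and their number is given by Eq.~\eqref{arccount}. Letting $N\to\infty$ and then $r\to0$ proves both (i) and (ii). \hfill$\square$

\subsection{Proof of Theorem~\ref{T2}}

If Eq.~\eqref{allpass} holds, $Z$ contains the curve $|W|=1$.

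Conversely, let $Z$ be infinite. By L\"uroth's theorem, the field generated by all the $T_a$ is generated by a single rational function $W$. Hence $T_a=B_a(W)$, and $W=G(T_{a_1},\dots,T_{a_k})$ for some rational $G$ and finitely many cells.

For a rational function, let a bar denote conjugation of the coefficients. On $Z$ we have $T_a^*=1/T_a$. Apart from finitely many points of $Z$, the value $w=W(E)$ therefore satisfies
\begin{align}
w^*=Y(w),\qquad Y=\bar G(1/B_{a_1},\dots,1/B_{a_k}).
\end{align}
These values form an infinite set $X$. Conjugating once more gives $\bar Y(Y(w))=w$ on $X$, and hence identically. Thus $Y$ is a M\"obius map.

Compose $W$ with a M\"obius map that sends three points of $X$ to $0$, $1$ and $\infty$. The new $Y$ fixes these three points and is the identity, so $X$ lies on the real line. A further M\"obius map puts $X$ on the unit circle. Then $B_a(w)\bar B_a(1/w)=1$ on $X$, and hence identically. This is Eq.~\eqref{allpass}.

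If $\mathcal S$ is finite, $\tau$ is rational. Every $T_a$ vanishes at infinity, so $E\tau(E)$ tends to a limit of at least $1$. Hence $\tau$ has finitely many zeros, and $\Gamma\neq\emptyset$ implies $\nu>0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T3}}

By Appendix~\ref{away}, it suffices to work in a small square $|s|,|y|\le r$ around $E_0$, where $z=s+iy$. The constant phases $T_a(E_0)$ only shift the second condition in Eq.~\eqref{quant}.

Since $\av{\varphi_a}=z$, we have $\Phi_n'=n+O_P(\sqrt N)$. Each $\im f_k$ has zero mean and vanishes for $k<\kappa$. Equation~\eqref{LLN} and Cauchy's estimates then give, for real $s$ and uniformly in $n$,
\begin{align}
\im\Phi_n(s)=s^\kappa\sum_{j\le n}\im f_\kappa(j)+|s|^{\kappa+1}O_P(\sqrt N).
\end{align}
As for the arcs, the eigenvalues lie on a single curve $y(s)$, now with $|y(s)|=O_P(N^{-1}+|s|^\kappa N^{-1/2})$. By the first equality in Eq.~\eqref{density}, their density in $s$ is $(N/2\pi)[1+O_P(N^{-1/2})]$.

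Moving from $s$ to $s+iy$ changes $\Phi_n-(n/N)\Phi_N$ by $|y|\,O_P(\sqrt N)$. Therefore
\begin{align}\label{DeltaIso}
\Delta={}&\sqrt N|s|^\kappa\big[\sigma\beta_N+O_P(|s|+N^{-1/2})\big]\nonumber\\
&+O_P(N^{-1/2}),
\end{align}
where
\begin{align}
\beta_N=\frac1{\sigma\sqrt N}\max_n\Big|\sum_{j\le n}\im f_\kappa(j)-\frac nN\sum_{j\le N}\im f_\kappa(j)\Big| .
\end{align}
Donsker's theorem gives $\beta_N\to\beta$ in distribution, and $\beta>0$ almost surely.

For small $r$, the bracket in Eq.~\eqref{DeltaIso} exceeds $\sigma\beta_N/2$ throughout the square, with probability as close to one as desired. Then $\Delta\le K$ forces $|s|=O_P(N^{-1/(2\kappa)})$, and in that range the error terms vanish in probability. Up to a factor tending to one, the condition $\Delta\le K$ becomes $|s|\le[K/(\sigma\beta_N\sqrt N)]^{1/\kappa}$. Multiplying the length of this interval by the density gives Eq.~\eqref{count}. \hfill$\square$

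\subsection{Proof of Theorem~\ref{T4}}

\textit{Location of the spectrum---} For real $V_n$,
\begin{align}\label{ident}
|E-V_n|^2-|1-V_nE|^2=(|E|^2-1)(1-V_n^2).
\end{align}
Combine this with Eq.~\eqref{qp} and the unitarity of $S_n$. Every eigenstate satisfies $\|\mathbf x_{n-1}\|\le|E|^2\|\mathbf x_n\|$ if $|E|\le1$, and the reverse inequality if $|E|\ge1$.

In either case, $\mathbf x_N=0$ would force all $\mathbf x_n$ to vanish, and with them the state. Thus $\mathbf x_N\ne0$, and $\|\mathbf x_0\|/\|\mathbf x_N\|$ lies between $1$ and $|\mu|$. Iterating the inequalities shows that $|E|^{2N}$ also lies between $1$ and $|\mu|$. This proves the first part of Eq.~\eqref{sumrule}, and shows that all $\ln|E_k|$ have the same sign.

\textit{Sum rule---} Let $\mathsf T_n$ be the diagonal matrix of the transfer functions in layer $n$, and put $\Pi_n=\mathsf T_nS_n\cdots\mathsf T_1S_1$. The derivation of Eq.~\eqref{det} gives $\det(E-\mathcal H)=\det(1-D\Pi_N)\prod q$, where the product runs over all cells. Equivalently,
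\begin{align}
|\det(E-\mathcal H)|=|\det D|\,\big|\det[(D\Pi_N)^{-1}-1]\big|\prod|p| .
\end{align}
As $E\to0$, $\Pi_N^{-1}\to0$ and $p\to1$. Hence $|\det\mathcal H|=|\mu|^R$, which proves the second part of Eq.~\eqref{sumrule}.

\textit{Profile---} Fix $E$ in the annulus $|\ln|E||\le|\ln|\mu||/(2N)$, and put $g=\av{|T(E)|^2}$. By Eq.~\eqref{ident}, $|T|^2=1+O(1/N)$ for every cell, and
\begin{align}\label{lng}
\ln g=-2\bar\tau(\theta)\ln|E|+O(N^{-2}).
\end{align}
The matrices $G_n=g^{-n}\Pi_n^\dagger\Pi_n$ satisfy $G_0=1$ and
\begin{align}
G_n-G_{n-1}=\frac{\Pi_{n-1}^\dagger S_n^\dagger\big(\mathsf T_n^\dagger\mathsf T_n-g\big)S_n\Pi_{n-1}}{g^{n}} .
\end{align}
Since $\av{\mathsf T_n^\dagger\mathsf T_n}$ is $g$ times the identity, $G_n$ is a matrix martingale. Its increments have norm at most $C/N$, because $\|\Pi_n\|$ and $g^{-n}$ are bounded.

We use the matrix Azuma inequality (Theorem 7.1 of Ref.~\cite{Tropp}). For a Hermitian $M\times M$ martingale with $n$ increments of norm at most $\alpha$, it bounds the probability of a total change of norm at least $\zeta$ by $2M\exp[-\zeta^2/(8n\alpha^2)]$. Thus
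\begin{align}
\Prob(\|G_n(E)-1\|\ge\zeta)\le2Me^{-N\zeta^2/C}.
\end{align}

On the annulus, $G_n$ is Lipschitz in $(\theta,\ln|E|)$ with constant $CN$. Take a grid of spacing $N^{-2}$, which has $O(N^3)$ points, and choose $\zeta$ to be a large multiple of $\delta$. A union bound over the grid and over $n$ shows that, with probability at least $1-1/N$,
\begin{align}
\|G_n(E)-1\|\le C\delta
\end{align}
for all $n$ and all $E$ in the annulus.

This bound holds for all energies and all initial vectors, so it applies to every eigenstate. It gives $\|\mathbf x_n\|^2=g^n\|\mathbf x_0\|^2[1+O(\delta)]$, and Eq.~\eqref{lng} turns this into Eq.~\eqref{profile}. \hfill$\square$

\end{document}
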